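\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{cite}
\newtheorem{theorem}{{\scshape Theorem}}[section]
\newtheorem{lemma}[theorem]{{\scshape Lemma}}
\newtheorem{corollary}[theorem]{{\scshape Corollary}}
\newtheorem{proposition}[theorem]{{\scshape Proposition}}
\newtheorem{example}[theorem]{{\scshape Example}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\W}{\mathfrak{W}}

\begin{document}
\title{Laws of the multiplicative group of a skew brace and subgroups of its additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for an arbitrary variety of groups $\V$. If $\V$ is not nilpotent, then every group embeds in the additive group of a skew brace whose multiplicative group belongs to $\V$ and whose additive group is simple. In this case every group also embeds in a simple group which is an exact product of two subgroups from $\V$ and satisfies no mixed identity. This applies, for instance, to metabelian groups of exponent $4$ and to the variety generated by $S_3$. If $\V$ is nilpotent, then every product of two subgroups from $\V$ satisfies a mixed identity.

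In particular, It\^o's theorem on products of abelian groups has no analogue for any non-nilpotent variety, whatever law one allows in the conclusion.
\end{abstract}

\section{Introduction}
Let $A$ be a set with two group structures $A_{\oplus}=(A,\oplus)$ and $A_{\odot}=(A,\odot)$. It is called \textit{a skew brace} if
\begin{equation}\label{brace}
a\odot(b\oplus c)=(a\odot b)\ominus a\oplus(a\odot c)
\end{equation}
for all $a,b,c\in A$, where $\ominus a$ is the inverse of $a$ in $A_\oplus$. One refers to $A_{\oplus}$ and $A_{\odot}$ as \textit{the additive} and \textit{the multiplicative group} of $A$.

These structures come from the theory of set-theoretic solutions of the Yang-Baxter equation. The case of an abelian additive group is due to Rump \cite{Rum}, and the general definition to Guarnieri and Vendramin \cite{GuaVen}. Skew braces are closely related to products of groups. A group $G$ is \textit{a product} of subgroups $B$, $C$ if $G=BC$, and the product is \textit{exact} if $B\cap C=1$. Every exact product is the additive group of a skew brace with multiplicative group $B\times C$ \cite{SmoVen}.

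A basic problem is to understand what one of the groups $A_\oplus$, $A_\odot$ says about the other. Problems 19.49 and 19.90 of the Kourovka notebook \cite{kt} are of this kind. The corresponding problem for products is much older \cite{AFG}, and its model answer is the theorem of It\^o \cite{Ito} that a product of two abelian subgroups is metabelian. For skew braces Nasybullov proved the following result \cite[Section 4]{Nas}. Here \textit{two-sided} means that the right-handed version of (\ref{brace}) holds as well.

\begin{theorem}\label{nas}
If the multiplicative group of a two-sided skew brace is nilpotent of class $k$, then its additive group has derived length at most $2k$. Every skew brace with abelian multiplicative group has metabelian additive group.
\end{theorem}

Trappeniers \cite{Tra} showed that for two-sided skew braces solvability passes from $A_\odot$ to $A_\oplus$. Tsang and Qin \cite{TsaQin} showed that $A_\oplus$ is solvable whenever $A$ is finite and $A_\odot$ is nilpotent. For general skew braces Li, Nasybullov and Gong \cite{LNG} recently obtained a negative result, which settles \cite[Problem 19.90(b)]{kt}.

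\begin{theorem}\label{lng}
Finite exact products of an abelian subgroup and a subgroup of nilpotency class $2$ can have arbitrarily large derived length. There is a skew brace whose multiplicative group is nilpotent of class $2$ and whose additive group is not solvable.
\end{theorem}

Theorems \ref{nas} and \ref{lng} concern particular laws. The general questions behind them are the following, where $\V$ is a variety of groups.
\begin{enumerate}
\item For which $\V$ does the condition $A_\odot\in\V$ impose a law, or any other restriction, on the subgroups of $A_\oplus$?
\item For which $\V$ does the condition $B,C\in\V$ impose an identity on a product $G=BC$?
\end{enumerate}
Apart from Theorem \ref{lng}, the closest earlier results that we know are two examples. The Iwasawa decomposition writes the simple group ${\rm PSL}_2(\mathbb{R})$ as an exact product of an abelian and a metabelian subgroup, and Suchkov \cite{Suc} constructed a non-periodic product of two locally finite subgroups.

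We answer the first question for all non-nilpotent varieties. We answer the second for all varieties, provided that identities are allowed to have coefficients. Such identities are called \textit{mixed}. For a skew brace $A$ let $\Lambda(A)$ be the subgroup of ${\rm Aut}(A_\oplus)$ generated by the inner automorphisms and the maps $x\mapsto\ominus a\oplus(a\odot x)$, $a\in A$.

\begin{theorem}\label{main}
Let $\V$ be a variety of groups.
\begin{enumerate}
\item Suppose that $\V$ is not nilpotent, and let $H$ be any group. Then $H$ embeds in a simple group which is an exact product of two subgroups from $\V$ and satisfies no mixed identity. Also, $H$ embeds in the additive group of a skew brace $A$ such that $A_\odot\in\V$, the group $A_\oplus$ is simple, and $\Lambda(A)$ satisfies no mixed identity.
\item Suppose that $\V$ is nilpotent. Then every product of two subgroups from $\V$ satisfies a mixed identity, and so does $\Lambda(A)$ for every skew brace $A$ with $A_\odot\in\V$.
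\end{enumerate}
\end{theorem}

Thus a set of laws of $A_\odot$ can restrict the subgroups of $A_\oplus$ only if it implies nilpotency. We do not decide whether nilpotency of $A_\odot$ always imposes a law \textit{without} coefficients on $A_\oplus$.

The first part of Theorem \ref{main} is proved in Section \ref{examples}, and the second in Section \ref{nilpotent}. In Section \ref{examples} we factorize the elements of a group one at a time. This general plan is modelled on the construction of sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST}. The difficulty here is to keep the factors inside $\V$, and we overcome it with a non-positively curved complex of groups.

\section{Definitions and known results}
Let $A$ be a skew brace. The formula $\lambda_a(x)=\ominus a\oplus(a\odot x)$ defines a homomorphism $\lambda:A_\odot\to{\rm Aut}(A_\oplus)$ \cite{GuaVen}. Put $\iota_a(x)=a\oplus x\ominus a$ and $\mu_a=\iota_a\lambda_a$. The following fact is well known.

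\begin{proposition}\label{Lambda}
The group $\Lambda(A)$ is the product of its subgroups $\mu(A)$ and $\lambda(A)$, both of which are quotients of $A_\odot$.
\end{proposition}
\noindent\textbf{Proof.} We have $\mu_a\mu_b=\iota_{a\oplus\lambda_a(b)}\lambda_a\lambda_b=\mu_{a\odot b}$, so $\mu$ is a homomorphism. Since the inner automorphisms form a normal subgroup, each element of $\Lambda(A)$ has the form $\iota_a\lambda_b=\mu_a\lambda_a^{-1}\lambda_b$.\hfill$\square$
\medskip

\textit{A mixed identity} of a group $G$ is a non-trivial element $r(t)$ of the free product $G*\langle t\rangle$, where $t$ has infinite order, such that $r(g)=1$ for all $g\in G$ (see \cite{HulOsi}). For example, a finite group satisfies $t^{|G|}$, and a group with a central element $z\neq1$ satisfies $[z,t]=z^{-1}t^{-1}zt$.

A variety is \textit{nilpotent} if $[x_1,\dots,x_{k+1}]$ is one of its laws for some $k$. Groups of exponent $2$ are abelian, and groups of exponent $3$ are nilpotent of class at most $3$ \cite{LevWae}. We write $F_\kappa(\V)$ for the free group of rank $\kappa$ in $\V$. Call a non-trivial variety $\V$ \textit{centerless} if $F_{\aleph_0}(\V)$ has trivial center. Equivalently, a word $u(x_1,\dots,x_n)$ is a law of $\V$ whenever $[u,x_{n+1}]$ is. A centerless variety is not nilpotent, and the following converse holds.

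\begin{lemma}\label{minimal}
Every non-nilpotent variety contains a centerless subvariety.
\end{lemma}
\noindent\textbf{Proof.} A law of the intersection of a chain of varieties is a law of some member of the chain. So the intersection of a chain of non-nilpotent varieties is non-nilpotent, and Zorn's lemma gives a minimal non-nilpotent subvariety $\W$. Suppose that $[u,x_{n+1}]$ is a law of $\W$ and $u$ is not. Adding the law $u$ gives a proper subvariety of $\W$, which is nilpotent of some class $k$. In every group from $\W$ the values of $u$ are central, so this group has class at most $k+1$. This is a contradiction.\hfill$\square$
\medskip

We need a special case of the theorem on developability of complexes of groups. Take a finite tree of groups with vertex groups $G_v$ and edge groups $G_e$. Attach a Euclidean unit square along a closed edge path $e_1e_2e_3e_4$, which may backtrack. Let $v_i$ be the vertex between $e_i$ and $e_{i+1}$ (indices modulo $4$), and choose labels $\ell_i\in G_{v_i}$. These data define a complex of groups in which the square has trivial group and the labels play the role of twisting elements. Its fundamental group $\Pi$ is the quotient of the fundamental group of the tree of groups by the relation $\ell_1\ell_2\ell_3\ell_4=1$.

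\textit{The link} $L_v$ of a vertex $v$ is the following graph. Its vertex set is the disjoint union of the sets $G_v/G_e$ over the edges $e$ at $v$. For every $i$ with $v_i=v$ and every $x\in G_v$ it has one edge joining $xG_{e_i}$ to $x\ell_iG_{e_{i+1}}$. The next statement is \cite[Theorem III.$\mathcal{C}$.4.17]{BH}, combined with the link condition for $2$-dimensional complexes \cite[Chapter II.5]{BH}.

\begin{theorem}\label{develop}
Suppose that no link $L_v$ has a cycle of length $1$, $2$ or $3$. Then all $G_v$ embed in $\Pi$, and $\Pi$ acts on a ${\rm CAT}(0)$ square complex with the given complex of groups as quotient. The stabilizer of a cell fixes it pointwise, and squares have trivial stabilizers. Each vertex $v$ has a lift whose stabilizer is $G_v$ and whose link is $G_v$-equivariantly isomorphic to $L_v$.
\end{theorem}

\section{Examples in non-nilpotent varieties}\label{examples}
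In this section we prove the first part of Theorem \ref{main}. A triple $(G,B,C)$ consisting of a group and two of its subgroups is called \textit{separated} if
$$B\cap gCg^{-1}=1\quad\text{for all }g\in G.$$
Let $B$ be a subgroup of a group $B_1$. An element $b\in B_1$ is called \textit{$3$-free over $B$} if
\begin{equation}\label{short}
b^{\varepsilon_1}u_1\cdots b^{\varepsilon_k}u_k\neq1
\end{equation}
whenever $1\leq k\leq3$, $\varepsilon_i=\pm1$, $u_i\in B$, and $u_i\neq1$ for each $i$ such that $\varepsilon_{i+1}=-\varepsilon_i$ (indices modulo $k$). The following proposition allows us to factorize one new element.

\begin{proposition}\label{step}
Let $(G,B,C)$ be a separated triple and let $g\in G\setminus BC$. Let $B_1\geq B$ and $C_1\geq C$ be groups with elements $b\in B_1$ and $c\in C_1$ which are $3$-free over $B$ and $C$, respectively. Put
$$G_1=(B_1*_BG*_CC_1)/\langle\!\langle b^{-1}gc^{-1}\rangle\!\rangle.$$
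Then $G$, $B_1$, $C_1$ embed in $G_1$, the triple $(G_1,B_1,C_1)$ is separated, and $g=bc$ in $G_1$.
\end{proposition}
\noindent\textbf{Proof.} Consider the tree with vertices $p,o,q$ and edges $e=op$, $f=oq$. Put $G_p=B_1$, $G_o=G$, $G_q=C_1$, $G_e=B$, $G_f=C$. Attach a square along the path
$$o\overset{e}{\longrightarrow}p\overset{e}{\longrightarrow}o\overset{f}{\longrightarrow}q\overset{f}{\longrightarrow}o$$
with labels $(\ell_1,\ell_2,\ell_3,\ell_4)=(b^{-1},g,c^{-1},1)$. The fundamental group of this complex of groups is $G_1$. We check the hypothesis of Theorem \ref{develop}.

The link $L_o$ is bipartite with parts $G/B$ and $G/C$, so it has no cycles of odd length. For each $x\in G$ it has an edge $(xB,xC)$ and an edge $(xB,xgC)$. Two distinct edges of the first kind cannot have the same ends, since $B\cap C=1$. The same holds for the second kind, since $B\cap gCg^{-1}=1$. Finally, if $(xB,xC)=(yB,ygC)$, then $g\in y^{-1}xC\subseteq BC$, contrary to the assumption. Hence $L_o$ has no cycles of length $2$.

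The link $L_p$ has vertex set $B_1/B$. Its oriented edges correspond to the pairs $(x,\varepsilon)\in B_1\times\{\pm1\}$. The edge $(x,\varepsilon)$ goes from $xB$ to $xb^{\varepsilon}B$, and its reverse is $(xb^\varepsilon,-\varepsilon)$. Let $(x_1,\varepsilon_1),\dots,(x_k,\varepsilon_k)$ be a cycle. Then $x_{i+1}=x_ib^{\varepsilon_i}u_i$ for some $u_i\in B$, so $b^{\varepsilon_1}u_1\cdots b^{\varepsilon_k}u_k=1$. A cycle does not backtrack, so $u_i\neq1$ if $\varepsilon_{i+1}=-\varepsilon_i$. By (\ref{short}) we have $k\geq4$. The same argument applies to $L_q$.

By Theorem \ref{develop} the three groups embed in $G_1$, and $G_1$ acts on a ${\rm CAT}(0)$ square complex. Suppose that $1\neq s\in B_1\cap hC_1h^{-1}$ for some $h\in G_1$. Then $s$ fixes a lift of $p$ and a lift of $q$, and so it fixes pointwise the unique geodesic between them. Squares have trivial stabilizers, so this geodesic meets no open square and is an edge path. Every second vertex of this path is a lift of $o$. As the path begins over $p$ and ends over $q$, it passes through some lift of $o$ entering along a lift of $e$ and leaving along a lift of $f$. The element $s$ fixes both edges. Therefore a conjugate of $s$ lies in $xBx^{-1}\cap yCy^{-1}$ for some $x,y\in G$. This intersection is trivial, a contradiction.\hfill$\square$
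\medskip

The next lemma explains why nilpotency is the dividing line in Theorem \ref{main}.

\begin{lemma}\label{fresh}
Let $\V$ be a centerless variety, let $B_1$ be free in $\V$ with basis $X\sqcup\{b\}$, and let $B=\langle X\rangle$. Then $b$ is $3$-free over $B$.
\end{lemma}
\noindent\textbf{Proof.} Suppose that a word as in (\ref{short}) is trivial, and put $m=\varepsilon_1+\dots+\varepsilon_k$. Sending $X$ to $1$ we get $b^m=1$, so $x^m$ is a law of $\V$. Since $|m|\leq3$ and $\V$ is not nilpotent, $m=0$. Thus $k=2$, and the relation has the form $b^{\varepsilon}u_1b^{-\varepsilon}u_2=1$ with $u_1\neq1$. Sending $b$ to $1$ we get $u_2=u_1^{-1}$, so $[u_1,b]=1$. The element $u_1$ is a word in free generators different from $b$. Hence $[u_1,b]$ is a law of $\V$ while $u_1$ is not, a contradiction.\hfill$\square$
\medskip

To obtain simple groups we use the classical method of Higman, Neumann and Neumann \cite{HNN}.

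\begin{lemma}\label{hnn}
Let $(G,B,C)$ be a separated triple and let $N\leq G$. There are a group $\widehat G$ containing $G*\langle s\rangle$, where $s$ has infinite order, and a subgroup $T\leq\widehat G$ containing $s$, such that $|\widehat G|=\max(|G|,\aleph_0)$ and
\begin{enumerate}
\item the triple $(\widehat G,B,C)$ is separated,
\item for $x\in N$ and $1\neq h\in N$ the element $x$ is a product of $T$-conjugates of $h^{\pm1}$,
\item every homomorphism defined on $G$ and trivial on $N$ extends to a homomorphism defined on $\widehat G$ and trivial on $T$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.} Put $P=G*\langle s\rangle$ and $U=\{xs\mid x\in N\}\cup\{[h,s]\mid 1\neq h\in N\}$. Every element of $U$ is either $s$ or a cyclically reduced word of length at least $2$. So it has infinite order, and none of its non-trivial powers is conjugate in $P$ to an element of $G$. Form the HNN extension
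$$\widehat G=\langle P,\ t_u\ (u\in U)\mid t_ust_u^{-1}=u\rangle,$$
and let $T$ be generated by $s$ and all $t_u$.

1) In the Bass-Serre tree of $\widehat G$ a non-trivial element of $G$ fixes the vertex with stabilizer $P$ and no edge at this vertex. So it fixes no other vertex. Suppose that $1\neq b=ycy^{-1}$ with $b\in B$, $c\in C$, $y\in\widehat G$. Then $y$ fixes this vertex, that is, $y\in P$. Since the free factor $G$ is malnormal in $P$, we get $y\in G$, contrary to the assumption.

2) The elements $xs$ and $s$ are $T$-conjugate to $[h,s]=h^{-1}\cdot s^{-1}hs$, and $x=(xs)s^{-1}$.

3) Send $s$ and all $t_u$ to $1$. Then all elements of $U$ go to $1$, so the relations are preserved.\hfill$\square$

\begin{theorem}\label{product}
Let $\U$, $\V$ be centerless varieties, let $\kappa$ be an infinite cardinal, and let $H$ be a group with $|H|\leq\kappa$. Then $H$ embeds in a simple group $G$ which satisfies no mixed identity and is an exact product of subgroups $B\cong F_\kappa(\U)$ and $C\cong F_\kappa(\V)$.
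\end{theorem}
\noindent\textbf{Proof.} Call a separated triple $(G,B,C)$ \textit{admissible} if $|G|=\kappa$ and $B$, $C$ are free in $\U$, $\V$ with distinguished bases of cardinality $\kappa$. \textit{An extension} of it is an admissible triple in which the group and both bases contain the old ones. The union of a chain of at most $\kappa$ extensions is admissible.

Given an admissible triple $(G,B,C)$, enumerate $G=\{g_\alpha\mid\alpha<\kappa\}$ and build a chain of extensions by transfinite induction, taking unions at limit ordinals. At step $\alpha$ we do nothing if $g_\alpha$ lies in the product of the two current subgroups. Otherwise we add a new element $b$ to the first basis and a new element $c$ to the second, and apply Proposition \ref{step} to $g_\alpha$. This is allowed by Lemma \ref{fresh}. To the union of the chain we apply Lemma \ref{hnn}, taking for $N$ the whole group. The result is an extension $(G^+,B^+,C^+)$ such that
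\begin{itemize}
\item[(a)] $G\subseteq B^+C^+$,
\item[(b)] the normal closure in $G^+$ of each non-trivial element of $G$ contains $G$,
\item[(c)] $G^+$ contains $G*\langle s\rangle$ for an element $s$ of infinite order.
\end{itemize}

Start with the free product $F_\kappa(\U)*F_\kappa(\V)*H$ and its first two factors, which form an admissible triple. Apply the operation $^+$ countably many times, and let $(G,B,C)$ be the union. It is admissible, so $B\cap C=1$. By (a) we have $G=BC$, and by (b) the group $G$ is simple. The coefficients of a non-trivial element $r(t)\in G*\langle t\rangle$ all appear at some finite stage, and then $r(s)\neq1$ for the element $s$ given by (c) at this stage.\hfill$\square$
\medskip

The group $G$ is the additive group of a skew brace with multiplicative group $B\times C$. A refinement of the construction makes the multiplicative group itself relatively free.

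\begin{theorem}\label{skew}
Let $\V$ be a centerless variety, let $\kappa$ be an infinite cardinal, and let $H$ be a group with $|H|\leq\kappa$. Then there is a skew brace $A$ such that $A_\odot\cong F_\kappa(\V)$, the group $A_\oplus$ is simple and contains $H$, and $\Lambda(A)$ satisfies no mixed identity.
\end{theorem}
\noindent\textbf{Proof.} We repeat the proof of Theorem \ref{product} with $\U=\V$, but equip every triple with a homomorphism $\rho:G\to B$ which is the identity on $B$ and maps $C$ isomorphically onto $B$. On the initial free product we choose $\rho$ to be trivial on $H$.

When Proposition \ref{step} is applied to an element $g$, we extend $\rho$ by
$$\rho(b)=b,\qquad\rho(c)=b^{-1}\rho(g).$$
This respects the relation $g=bc$. The element $b^{-1}\rho(g)$ together with a basis of $B$ forms a basis of $B_1$, so $C_1$ is mapped isomorphically onto $B_1$. We apply Lemma \ref{hnn} with $N=\ker\rho$ instead of the whole group, and extend $\rho$ by part 3 of the lemma.

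In the union we obtain an exact product $G=BC$ which satisfies no mixed identity, and a homomorphism $\rho:G\to B$ as above. Put $N=\ker\rho$. This subgroup contains $H$ and all the subgroups $T$ from Lemma \ref{hnn}, so it is simple by part 2 of the lemma. Each non-trivial element of $G$ fails to commute with one of the elements $s\in N$, so $C_G(N)=1$.

For $m\in B$ let $\widehat m$ be the element of $C$ with $\rho(\widehat m)=m$. Since the product $G=BC$ is exact, the map $\pi(m)=m\widehat m^{-1}$ is a bijection $B\to N$. On the set $A=N$ define
$$x\oplus y=xy,\qquad\pi(m)\odot y=m\,y\,\widehat m^{-1}.$$
Then $\pi(m)\odot\pi(n)=\pi(mn)$, so $A_\odot$ is a group isomorphic to $B$. Equality (\ref{brace}) holds because
$$m\,yz\,\widehat m^{-1}=(m\,y\,\widehat m^{-1})(m\widehat m^{-1})^{-1}(m\,z\,\widehat m^{-1}).$$
The maps $\mu_{\pi(m)}$ and $\lambda_{\pi(m)}$ are the conjugations by $m$ and by $\widehat m$. Therefore $\Lambda(A)\cong G/C_G(N)=G$.\hfill$\square$
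\medskip

Lemma \ref{minimal} and Theorems \ref{product} and \ref{skew} prove the first part of Theorem \ref{main}. Here are some special cases.

\begin{example}{\rm The variety generated by $S_3$ is not nilpotent, and its groups are locally finite, metabelian and of exponent dividing $6$. So every group embeds in the additive group of a skew brace whose multiplicative group satisfies all laws of $S_3$.}
\end{example}

\begin{example}\label{ApAp}{\rm For a prime $p$ let $\mathfrak{A}_p\mathfrak{A}_p$ be the variety of extensions of one elementary abelian $p$-group by another. It is locally finite. It is not nilpotent, since it contains the wreath products $\mathbb{Z}_p\wr\mathbb{Z}_p^n$ for all $n$. For $p=2$ its groups satisfy the Engel law $[y,x,x,x]=1$, because $x^2$ acts trivially on an elementary abelian normal subgroup containing $[y,x]$. So every group embeds in a simple exact product of two metabelian $3$-Engel groups of exponent $4$, and in the additive group of a skew brace with such a multiplicative group. These multiplicative groups are locally nilpotent.}
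\end{example}

\begin{example}{\rm Free metabelian groups of infinite rank have trivial center and are bi-orderable. Problem 19.49 of \cite{kt} asked whether left-orderability passes from $A_\odot$ to $A_\oplus$, and was answered negatively in \cite{Nas}. By Theorem \ref{skew}, even a bi-orderable metabelian multiplicative group excludes no subgroup of $A_\oplus$.}
\end{example}

Proposition \ref{step} also gives factorizations of groups which are given in advance. Recall that a group is \textit{existentially closed} if every finite system of equations and inequations over it which has a solution in a larger group has a solution in the group itself.

\begin{corollary}
Let $p\neq q$ be primes. Every countable existentially closed group $G$ is an exact product of subgroups $B\in\mathfrak{A}_p\mathfrak{A}_p$ and $C\in\mathfrak{A}_q\mathfrak{A}_q$. In particular, $G$ is the additive group of a skew brace whose multiplicative group is metabelian of exponent dividing $36$.
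\end{corollary}
\noindent\textbf{Proof.} Choose centerless subvarieties $\U\subseteq\mathfrak{A}_p\mathfrak{A}_p$ and $\V\subseteq\mathfrak{A}_q\mathfrak{A}_q$. Suppose that $B,C\leq G$ are free of finite rank in $\U$, $\V$, and that $g\in G\setminus BC$. The orders of $B$ and $C$ are coprime, so $(G,B,C)$ is separated. By Proposition \ref{step} and Lemma \ref{fresh}, in some larger group there are subgroups $B_1\geq B$ and $C_1\geq C$, free of finite rank in $\U$ and $\V$, such that $g\in B_1C_1$. These subgroups are finite, so their existence is expressed by a finite system of equations and inequations over $G$. Hence they can be found in $G$. Now start with trivial subgroups, treat the elements of $G$ in turn, and take the unions. For the last statement put $p=2$, $q=3$.\hfill$\square$

\section{Skew braces with nilpotent multiplicative group}\label{nilpotent}
In this section we prove the second part of Theorem \ref{main}. We use the classical observation that in a product $G=BC$ every conjugate of a normal subgroup of $C$ is a $B$-conjugate (see \cite[Chapter 1]{AFG}). It implies that $B$ realizes many substitutions which preserve one free factor and conjugate the other. Substitutions of this form are familiar from the definition of the Grothendieck-Teichm\"uller group \cite{Dri}.

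\begin{lemma}\label{free}
Let $P=X*Y$. For $1\neq x\in X$ and $1\neq y\in Y$ let $\varphi_{x,y}$ be the endomorphism of $P$ which is the identity on $X$ and sends each $v\in Y$ to $(yx)v(yx)^{-1}$. Then $\varphi_{x,y}$ is injective, and
$$\varphi_{x,y}(P)\cap\varphi_{x',y'}(P)=X\quad\text{for }(x,y)\neq(x',y').$$
\end{lemma}
\noindent\textbf{Proof.} An element of $P\setminus X$ has the form $u_0v_1u_1\cdots v_nu_n$, where $n\geq1$, $1\neq v_i\in Y$, $u_i\in X$, and $u_i\neq1$ for $0<i<n$. Its image
$$u_0\,y\,x\,v_1\,x^{-1}y^{-1}u_1\cdots y\,x\,v_n\,x^{-1}y^{-1}u_n$$
is reduced as written, once $u_0$ and $u_n$ are deleted if they are trivial. So the image is not in $X$. Its first letter from $Y$ is $y$, and the next letter is $x$. Both statements follow.\hfill$\square$

\begin{proposition}\label{notfree}
Let $G=BC$, where $B$ has no free subsemigroup of rank $2$. Let $X\trianglelefteq B$ and $Y\trianglelefteq C$ be non-trivial and not both of order $2$. Then the natural homomorphism $X*Y\to G$ is not injective.
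\end{proposition}
\noindent\textbf{Proof.} Suppose that it is injective, and identify $P=X*Y$ with its image. Choose distinct pairs $(x_1,y_1)$, $(x_2,y_2)$ as in Lemma \ref{free}, and write $y_ix_i=b_ic_i$ with $b_i\in B$, $c_i\in C$. Since $b_i$ normalizes $X$ and $c_i$ normalizes $Y$, we have
\begin{equation}\label{shrink}
b_iPb_i^{-1}=\big\langle X,\ (y_ix_i)Y(y_ix_i)^{-1}\big\rangle=\varphi_{x_i,y_i}(P)\subseteq P.
\end{equation}

Two distinct positive words take the same value at $b_1,b_2$. Cancel their longest common prefix. If one of them becomes empty, multiply both on the right by the letter with which the other does not begin. In this way we obtain an element $d=b_1m_1=b_2m_2$, where $m_1$, $m_2$ belong to the monoid generated by $b_1$, $b_2$. By (\ref{shrink}) and Lemma \ref{free},
$$dPd^{-1}\subseteq b_1Pb_1^{-1}\cap b_2Pb_2^{-1}=X.$$
But $d$ normalizes $X$, so $P\subseteq X$, a contradiction.\hfill$\square$

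\begin{theorem}\label{mixed}
Every product $G=BC$ of two nilpotent subgroups satisfies a mixed identity.
\end{theorem}
\noindent\textbf{Proof.} Finite groups and nilpotent groups satisfy mixed identities, so we may assume that $B$, $C$ are non-trivial and not both of order $2$. If $|Z(B)|>2$ or $B=Z(B)$, put $X=Z(B)$. Otherwise put $X=\langle u,Z(B)\rangle$, where $u$ is a non-central element of the second center of $B$. Such an element has only two conjugates. In both cases $X$ is a non-trivial normal subgroup of $B$, the group $B/C_B(X)$ is finite, and $|X|>2$ unless $|B|=2$. Choose $Y\trianglelefteq C$ in the same way. A nilpotent group has no free subsemigroup of rank $2$ (see (\ref{malcev}) below), so Proposition \ref{notfree} gives an element $r\neq1$ in the kernel of $X*Y\to G$.

For $g\in G$ define $\epsilon_g:X*Y\to G$ by $\epsilon_g(x)=x$ and $\epsilon_g(y)=gyg^{-1}$. Write $g=bc$ with $b\in B$, $c\in C$, and let $\sigma$ be the automorphism of $X*Y$ given by $\sigma(x)=bxb^{-1}$ and $\sigma(y)=c^{-1}yc$. Then $\epsilon_g\sigma(x)=bxb^{-1}$ and $\epsilon_g\sigma(y)=byb^{-1}$, so
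$$\epsilon_g(\sigma(r))=b\,\epsilon_1(r)\,b^{-1}=1.$$
By the choice of $X$ and $Y$, only finitely many automorphisms $\sigma$ occur. Embed $X*Y$ in $G*\langle t\rangle$ by $x\mapsto x$, $y\mapsto tyt^{-1}$. The elements $\sigma(r)$ become non-trivial elements $r_1(t),\dots,r_n(t)$ such that for every $g\in G$ at least one of the values $r_i(g)$ is trivial.

The centralizer of a non-trivial element of $G*\langle t\rangle$ is infinite cyclic or lies in a conjugate of a free factor. As $G\neq1$, such a subgroup contains no non-trivial normal subgroup of $G*\langle t\rangle$. So two non-trivial normal subgroups of $G*\langle t\rangle$ cannot commute, and hence they intersect non-trivially. It follows that the normal closures of $r_1,\dots,r_n$ have a common element $w(t)\neq1$. Then $w(g)=1$ for all $g\in G$.\hfill$\square$
\medskip

Together with Proposition \ref{Lambda} this gives the following statement, which completes the proof of Theorem \ref{main}.

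\begin{corollary}\label{cor}
If the multiplicative group of a skew brace $A$ is nilpotent, then $\Lambda(A)$ satisfies a mixed identity.
\end{corollary}

For central elements the argument gives an explicit relation which depends only on the nilpotency class of one factor. Define positive words in letters $\alpha,\beta$ by
\begin{equation}\label{malcev}
p_0=\alpha,\quad q_0=\beta,\qquad p_{i+1}=p_iq_i,\quad q_{i+1}=q_ip_i.
\end{equation}
Every group of nilpotency class at most $k$ satisfies the law $p_k=q_k$ \cite{Mal}. Indeed, by induction $p_{k-1}$ and $q_{k-1}$ agree modulo the center, so they commute. In the free group $F=\langle x\rangle*\langle y\rangle$ put $\varphi_1=\varphi_{x,y}$, $\varphi_2=\varphi_{x^2,y}$ and
$$R_k(x,y)=\big(p_k(\varphi_1,\varphi_2)(y)\big)^{-1}\,q_k(\varphi_1,\varphi_2)(y).$$

\begin{proposition}\label{explicit}
The word $R_k$ is non-trivial. If $G=BC$ and $B$ is nilpotent of class at most $k$, then $R_k(z,gwg^{-1})=1$ for all $z\in Z(B)$, $w\in Z(C)$ and $g\in G$.
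\end{proposition}
\noindent\textbf{Proof.} The word $p_k$ begins with $\alpha$, and $q_k$ begins with $\beta$. So if $R_k=1$, then $p_k(\varphi_1,\varphi_2)(y)$ lies in $\varphi_1(F)\cap\varphi_2(F)=\langle x\rangle$. This is impossible, since $p_k(\varphi_1,\varphi_2)$ is injective and is the identity on $\langle x\rangle$.

The group $G$ is also the product of $B$ and $gCg^{-1}$, so we may assume that $g=1$. Define $\epsilon:F\to G$ by $\epsilon(x)=z$, $\epsilon(y)=w$, and write $wz^i=b_ic_i$ with $b_i\in B$, $c_i\in C$ for $i=1,2$. Then $\epsilon(\varphi_i(u))=b_i\epsilon(u)b_i^{-1}$ for $u=x,y$, and hence for all $u\in F$. Since $p_k(b_1,b_2)=q_k(b_1,b_2)$, we get $\epsilon(R_k)=1$.\hfill$\square$
\medskip

In particular, if $A_\odot$ is nilpotent of class at most $k$, then $R_k(\mu_a,g\lambda_bg^{-1})=1$ for all $g\in\Lambda(A)$ and all $a,b$ in the center of $A_\odot$. Unlike Theorem \ref{nas}, this relation and Corollary \ref{cor} do not require $A$ to be two-sided, and so they also hold for the skew brace of Theorem \ref{lng}.

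{\small
\begin{thebibliography}{00}
\bibitem{AFG}
B.~Amberg, S.~Franciosi, F.~de Giovanni, Products of groups, Clarendon Press, Oxford, 1992.
\bibitem{BH}
M.~Bridson, A.~Haefliger, Metric spaces of non-positive curvature, Springer, Berlin, 1999.
\bibitem{Dri}
V.~Drinfel'd, On quasitriangular quasi-Hopf algebras and a group closely connected with ${\rm Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$, Leningrad Math. J., V.~2, 1991, 829--860.
\bibitem{GuaVen}
L.~Guarnieri, L.~Vendramin, Skew braces and the Yang-Baxter equation, Math. Comp., V.~86, 2017, 2519--2534.
\bibitem{HNN}
G.~Higman, B.~H.~Neumann, H.~Neumann, Embedding theorems for groups, J.~London Math. Soc., V.~24, 1949, 247--254.
\bibitem{HulOsi}
M.~Hull, D.~Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, Israel J. Math., V.~216, 2016, 307--353.
\bibitem{Ito}
N.~It\^o, \"Uber das Produkt von zwei abelschen Gruppen, Math. Z., V.~62, 1955, 400--401.
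\bibitem{kt}
The Kourovka notebook, Unsolved problems in group theory, edited by V.~D.~Mazurov and E.~I.~Khukhro, 19th ed., Institute of Mathematics, Novosibirsk, 2018.
\bibitem{LevWae}
F.~Levi, B.~L.~van der Waerden, \"Uber eine besondere Klasse von Gruppen, Abh. Math. Sem. Univ. Hamburg, V.~9, 1933, 154--158.
\bibitem{LNG}
B.~Li, T.~Nasybullov, L.~Gong, Exact factorization by nilpotent subgroups, and a skew brace with nilpotent multiplicative group and non-solvable additive group, arXiv:2612.14315.
\bibitem{Mal}
A.~I.~Mal'cev, Nilpotent semigroups, Uchen. Zap. Ivanov. Gos. Ped. Inst., V.~4, 1953, 107--111.
\bibitem{Nas}
T.~Nasybullov, Connections between properties of the additive and the multiplicative groups of a two-sided skew brace, J.~Algebra, V.~540, 2019, 156--167.
\bibitem{RST}
E.~Rips, Y.~Segev, K.~Tent, A sharply $2$-transitive group without a non-trivial abelian normal subgroup, J.~Eur. Math. Soc., V.~19, 2017, 2895--2910.
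\bibitem{Rum}
W.~Rump, Braces, radical rings, and the quantum Yang-Baxter equation, J.~Algebra, V.~307, 2007, 153--170.
\bibitem{SmoVen}
A.~Smoktunowicz, L.~Vendramin, On skew braces (with an appendix by N.~Byott and L.~Vendramin), J.~Comb. Algebra, V.~2, 2018, 47--86.
\bibitem{Suc}
N.~M.~Suchkov, Example of a mixed group factorized by two periodic subgroups, Algebra and Logic, V.~23, 1984.
\bibitem{Tra}
S.~Trappeniers, On two-sided skew braces, J.~Algebra, V.~631, 2023, 267--286.
\bibitem{TsaQin}
C.~Tsang, C.~Qin, On the solvability of regular subgroups in the holomorph of a finite solvable group, Internat. J. Algebra Comput., V.~30, 2020, 253--265.
\end{thebibliography}
}
\end{document}
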